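\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ma}{\mathbf}
\newcommand{\ve}{\varepsilon}
\newcommand{\sfg}{\mathsf{\Gamma}}
\newcommand{\U}[1]{\|#1\|_{U^3}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Four linear forms as sums of two squares: a short proof}
\author{Claude}
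\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of de la Bret\`eche and
Browning for the mean value of $r(L_1(\x))\cdots r(L_4(\x))$, where
$L_1,\ldots,L_4$ are binary linear forms. The argument keeps their
uniformity, needs no $2$-adic hypothesis on the forms, and saves a power
in the error term.
\end{abstract}

\maketitle

\section{Introduction}

Let $r(n)$ be the number of representations of $n\in\N$ as a sum of two
integer squares, and let $L_1,\ldots,L_4\in\Z[x_1,x_2]$ be linear forms.
Our concern is with the mean value of
$$
r(L_1(\x))r(L_2(\x))r(L_3(\x))r(L_4(\x))
$$
over the lattice points in a dilate $X\RR$ of a convex region $\RR$.
Heath-Brown \cite{HB} found the first asymptotic formula, for forms
congruent to $x_1$ modulo $4$. De la Bret\`eche and Browning \cite{BB}
extended it to sublattices and to further classes of forms. Their error
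term is uniform in all the data and saves $(\log X)^{\eta-\ve}$, where
$$
\eta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots.
$$
The purpose of this paper is to give a simpler proof of their main
result, \cite[Theorem 3]{BB}.

Both papers start from the identity $r(n)=4\sum_{k\mid n}\chi(k)$, in
which $\chi$ is the non-principal character modulo $4$. A level of
distribution estimate, based on work of Daniel \cite{Dan}, handles all
divisors except those close to $\sqrt n$. In \cite{BB} the remaining
range is bounded using Nair-type estimates, a zero-free region for
$L(s,\chi)$ and results on the distribution of the number of prime
factors. The wider classes of forms are then reached through linear
substitutions and a $2$-adic analysis of cases.

Two other approaches are known. Matthiesen \cite{Mat} treats far more
general systems by the nilpotent method of Green and Tao \cite{GT},
without an explicit error term. Browning and Munshi \cite{BM} use the
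circle method to save $X^{1/320-\ve}$, for certain fixed forms and smooth
weights, and they suggest that a sharp cut-off should also be accessible.

We shall need none of this machinery. Instead we show directly that $r$
is close to a very short divisor sum in the Gowers $U^3$ norm. For a
finitely supported function $f:\Z\to\mathbb{C}$ we use the unnormalised
norm, defined by
$$
\U{f}^8:=\sum_{n\in\Z}\ \sum_{\ma{h}\in\Z^3}\ \prod_{\omega\in\{0,1\}^3}
\mathcal{C}^{\omega_1+\omega_2+\omega_3}f(n+\omega\cdot\ma{h}),
$$
where $\mathcal{C}$ is complex conjugation. The indicator function of
$[1,N]$ has norm of order $N^{1/2}$. Put
$$
E:=\{2^\nu u:\ \nu\in\Z_{\geq0},\ u\in 1+4\Z_2\}\subset\Z_2,\qquad
r_K(n):=8\cdot 1_E(n)\sum_{\substack{k\mid n\\ k\leq K}}\chi(k).
$$

\begin{thm}\label{t:norm}
Let $\ve>0$ and $1\leq K\leq N^{1/4}$. Then
$$
\U{(r-r_K)1_{[1,N]}}\ll N^{1/2+\ve}K^{-1/144}.
$$
\end{thm}

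To state the main theorem we adopt the setting of \cite{BB}. We assume
throughout that
\begin{enumerate}
\item[(i)] $\RR\subset\R^2$ is non-empty, open, bounded and convex,
\item[(ii)] $L_1,\ldots,L_4$ are pairwise non-proportional,
\item[(iii)] each $L_i$ is positive on $\RR$.
\end{enumerate}
Let $L_\infty$ be the largest modulus of a coefficient of any $L_i$, and
set
$$
r_\infty:=\sup_{\x\in\RR}\max\{|x_1|,|x_2|\},\qquad
r':=\sup_{\x\in\RR}\max_i L_i(\x).
$$
Let $\ma{d},\ma{D}\in\N^4$ have odd components with $d_i\mid D_i$, and
write
$$
D:=D_1D_2D_3D_4,\qquad
\sfg_{\ma{D}}:=\{\x\in\Z^2: D_i\mid L_i(\x)\text{ for all }i\}.
$$
For any set of residue classes $\UU\subseteq(\Z/4\Z)^2$, we study
$$
S(X):=\sum_{\substack{\x\in\sfg_{\ma{D}}\cap X\RR\\ \x\bmod 4\,\in\,\UU}}\
\prod_{i=1}^4 r\Big(\frac{L_i(\x)}{d_i}\Big).
$$

The local factors are as follows. For $\bk\in\N^4$ let $\rho(\bk)$ be the
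determinant of the lattice of $\x\in\sfg_{\ma{D}}$ such that
$d_ik_i\mid L_i(\x)$ for all $i$. For an odd prime $p$ put
$$
\sigma_p:=\Big(1-\frac{\chi(p)}{p}\Big)^4\sum_{\n\in\Z_{\geq0}^4}
\chi(p)^{|\n|}\frac{\det\sfg_{\ma{D}}}{\rho(p^{n_1},\ldots,p^{n_4})},
$$
where $|\n|=n_1+\cdots+n_4$. Finally, let $\mu$ be the Haar probability
measure on $\Z_2^2$, and put
$$
\Omega:=\{\x\in\Z_2^2:\ \x\bmod4\in\UU,\ L_i(\x)\in d_iE\text{ for all }i\},
\qquad \delta(\UU):=16\mu(\Omega).
$$

\begin{thm}\label{t:main}
Let $0<\ve\leq1$ and suppose that $r'X\geq1$. Then
$$
S(X)=cX^2+O\Big(\frac{D^\ve L_\infty^\ve r_\infty r'X^2}{(r'X)^{\ve/10^6}}\Big),
$$
where
$$
c=\delta(\UU)\frac{\pi^4\meas(\RR)}{\det\sfg_{\ma{D}}}\prod_{p>2}\sigma_p .
$$
The product converges absolutely, and the implied constant depends only
on $\ve$.
\end{thm}

No effort has been made to optimise the exponents. For $j\in\{*,0,1\}$
let $S_j(X)$ be the sum $S(X)$ taken over $x_1$ odd and
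$x_2\equiv j\bmod 2$, where $j=*$ leaves $x_2$ free. Let $\UU_j$ consist
of the classes with $x_1\equiv1\bmod4$ and $x_2\equiv j\bmod 2$.

\begin{cor}
Suppose that $2^{-k_1}L_1(\x)\equiv d_1x_1\bmod 4$ for some integer
$k_1\geq0$. Let $0<\ve\leq 1$, $A\geq0$ and $X>1$, with $r'X^{1-\ve}\geq1$.
Then
$$
S_j(X)=\delta(\UU_j)\frac{\pi^4\meas(\RR)}{\det\sfg_{\ma{D}}}X^2\prod_{p>2}\sigma_p
+O_{A,\ve}\Big(\frac{D^\ve L_\infty^\ve r_\infty r'X^2}{(\log X)^{A}}\Big).
$$
\end{cor}

Each of the three normalisation hypotheses $\mathsf{NH}_k(\ma{d})$ of
\cite{BB} includes this condition on $L_1$. We check in
\S\ref{s:const} that $\delta(\UU_j)$ is the density
$\delta_{j,k}(\ma{A})$ defined there. Thus the case $A=\eta-\ve$ is
\cite[Theorem 3]{BB}, which in turn contains Theorems 1 and 2 of that
paper.

The proof rests on one observation. For real $f$ we have
$$
\U{f}^8=\int_0^1\sum_{h\in\Z}\Big|\sum_{n\in\Z}f(n)f(n+h)e(n\theta)\Big|^4\d\theta,
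$$
and the integrand has non-negative Fourier coefficients. Its mean over
the circle is therefore at most twice its mean over any interval centred
at $0$. For small $\theta$ the inner sum is an ordinary binary additive
divisor sum, and any power saving in it suffices. In this way a problem
about four linear forms becomes one about two.

The ingredients have precedents. Comparing an arithmetic function with a
simpler model in a Gowers norm is the strategy of \cite{GT} and
\cite{Mat}, and truncated divisor sums serve as models in \cite{MSTT}.
The non-negativity is closely related to Siebert's self-transform
property of the radar ambiguity function \cite{Sie}, whose finite
analogue is used in stabiliser testing \cite{GNW}. Exploiting
non-negative Fourier coefficients with a Fej\'er kernel is a device of
Wiener (see \cite[Chapter 7]{Mon}). The treatment of binary divisor sums
by Kloosterman sums goes back to Estermann \cite{Est}. We are not aware
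that these have been combined before to bound the $U^3$ norm of an
arithmetic function.

Apart from textbook facts, the only result we quote is Kloosterman's
elementary estimate \cite{Klo}
\begin{equation}\label{kloos}
\mathrm{Kl}(m,l;b):=\sum_{\substack{x\bmod b\\ \gcd(x,b)=1}}
e\Big(\frac{mx+l\bar x}{b}\Big)\ll b^{3/4+\ve}\gcd(m,b)^{1/4},
\end{equation}
valid for all $m,l\in\Z$ and $b\in\N$. It is also a weak form of Weil's
bound \cite[Corollary 11.12]{IK}.

\begin{notat}
We write $e(t)=e^{2\pi it}$ and $\widehat w(\xi)=\int_\R w(u)e(-u\xi)\d u$.
The index $i$ runs over $\{1,2,3,4\}$, and we put $M:=DL_\infty$. Implied
constants may depend on $\ve$, whose value may change from line to line
within a proof. The divisor bound $\tau(n)\ll n^\ve$ is used freely.
\end{notat}

\section{The leading constant}\label{s:const}

We begin with the prime $2$. Let $q\geq4$ be a power of $2$. If
$y\not\equiv0\bmod q/2$, then the class of $y$ modulo $q$ determines
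whether $y\in d_iE$. Each $L_i$ vanishes modulo $q/2$ on at most
$2L_\infty q$ classes modulo $q$. Hence
\begin{equation}\label{two}
\begin{gathered}
\text{all but $O(L_\infty q)$ of the $q^2$ classes modulo $q$}\\
\text{are contained in $\Omega$ or disjoint from it.}
\end{gathered}
\end{equation}
It follows that $\delta(\UU_j)$ is the limit, as $n\to\infty$, of
$$
2^{4-2n}\#\{\x\bmod 2^n:\ \x\bmod 4\in\UU_j,\ L_i(\x)\in d_iE+2^n\Z_2
\text{ for all }i\}.
$$
This is the definition of $\delta_{j,k}(\ma{A})$ in \cite{BB}.

The odd primes are handled by a routine convolution argument. Write
$\mathfrak{S}:=(\det\sfg_{\ma{D}})^{-1}\prod_{p>2}\sigma_p$.

\begin{lem}\label{l:series}
The product $\mathfrak{S}$ converges absolutely, and
$\mathfrak{S}\ll M^\ve$. For $K\geq1$ we have
$$
\sum_{k_1,\ldots,k_4\leq K}\frac{\chi(k_1k_2k_3k_4)}{\rho(\bk)}
=\Big(\frac\pi4\Big)^4\mathfrak{S}+O(M^7K^{-1/8}).
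$$
\end{lem}

\begin{proof}
All vectors $\bk,\ma{a},\ma{b}$ below have odd components. Let
$\rho_p(\n)$ be the $p$-part of $\rho(p^{n_1},\ldots,p^{n_4})$. The
Chinese remainder theorem gives $\rho(\bk)=\prod_{p>2}\rho_p(\nu_p(\bk))$,
with $\nu_p$ taken componentwise. Define
$$
g_p(\n):=\sum_{\substack{\ma{e}\in\{0,1\}^4\\ e_i\leq n_i}}
\frac{(-1/p)^{|\ma{e}|}}{\rho_p(\n-\ma{e})},\qquad
g(\ma{a}):=\prod_{p>2}g_p(\nu_p(\ma{a})).
$$
Then
\begin{equation}\label{conv}
\frac1{\rho(\bk)}=\sum_{a_ib_i=k_i}\frac{g(\ma{a})}{b_1b_2b_3b_4},\qquad
\frac{\sigma_p}{\rho_p(\ma{0})}=\sum_{\n}\chi(p)^{|\n|}g_p(\n).
\end{equation}
Let $\Delta\ll L_\infty^{12}$ be the product of the moduli of the six
resultants of $L_1,\ldots,L_4$, so that $\Delta\neq 0$. Take
$s\in\{0,1/8\}$ and write $m=\max_i n_i$.

Suppose that $p\nmid D\Delta$. Any two of the forms are independent
modulo $p$, so $\rho_p(\n)\geq p^{n_i+n_j}$ for $i\neq j$. Moreover
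$\rho_p(\n)=p^m$ if at most one $n_i$ is non-zero. Thus $g_p(\ma{0})=1$,
and $g_p(\n)=0$ if exactly one $n_i$ is non-zero. In all other cases
$|g_p(\n)|\leq16p^{-m-1}$. Therefore
$$
\sum_{\n}|g_p(\n)|p^{s|\n|}=1+O(p^{-3/2}).
$$

Suppose that $p\mid D\Delta$, and put $v=\nu_p(\Delta)$. The content of
each $L_i$ divides $\Delta$, so $\rho_p(\n)\geq\max\{1,p^{m-v}\}$ and
$|g_p(\n)|\leq16\min\{1,p^{v-m}\}$. Therefore
$$
\sum_{\n}|g_p(\n)|p^{s|\n|}\ll\sum_{m\geq0}(m+1)^3p^{4sm}\min\{1,p^{v-m}\}
\ll(v+1)^4p^{4sv}.
$$
Multiplying over all odd $p$, we obtain
\begin{equation}\label{gsum}
\sum_{\ma{a}}|g(\ma{a})|(a_1a_2a_3a_4)^s\ll(D\Delta)^\ve\Delta^{4s}.
\end{equation}
The case $s=0$ gives the first two assertions, together with the identity
$\mathfrak{S}=\sum_{\ma{a}}\chi(a_1a_2a_3a_4)g(\ma{a})$. By \eqref{conv}
the sum in the lemma equals
$$
\sum_{\ma{a}}\chi(a_1a_2a_3a_4)g(\ma{a})\prod_{i=1}^4\sum_{b\leq K/a_i}\frac{\chi(b)}b .
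$$
For every $y>0$ the sum $\sum_{b\leq y}\chi(b)/b$ is bounded and equals
$\pi/4+O(y^{-1/8})$. The last assertion now follows from \eqref{gsum}
with $s=1/8$.
\end{proof}

\section{Uniformity norms}\label{s:norms}

Recall that $\U{\cdot}$ satisfies the triangle inequality
\cite[\S3]{Gow}. We record three further properties.
\begin{enumerate}
\item[(a)] The norm is unchanged on multiplying $f$ by $e(\alpha n)$, or
on replacing $f$ by its dilate $n\mapsto1_{d\mid n}f(n/d)$.
\item[(b)] Restricting $f$ to a residue class does not increase the norm.
Restricting it to a subinterval of $[1,N]$ increases the norm by a factor
$O(\log2N)$ at most.
\item[(c)] We have $\U{f}\leq(\#\supp f)^{1/2}\max|f|$.
\end{enumerate}
Here (a) is immediate from the definition, and (b) follows from (a) by
Fourier expansion of the indicator function. Property (c) holds because a
cube is determined by one vertex and its three neighbours.

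The next result is the usual generalised von Neumann inequality
(cf.\ \cite[\S3]{Gow}, \cite{GT}), with a convex cut-off.

\begin{lem}\label{l:vn}
Let $N\geq1$ and let $P>\max\{2N,2L_\infty^2\}$ be prime. Let
$\KK\subset(-P/2,P/2)^2$ be a convex set on which $0<L_i\leq N$ for all
$i$. Suppose that $f_1,\ldots,f_4:\Z\to[-1,1]$ are supported in $[1,N]$,
and that $\min_i\U{f_i}\leq\beta^3N^{1/2}$ for some $\beta\in[1/N,1]$.
Then
$$
\sum_{\substack{\x\in\Z^2\cap\KK\\ \x\bmod4\,\in\,\UU}}\ \prod_{i=1}^4f_i(L_i(\x))
\ll\beta P^2(\log P)^2 .
$$
\end{lem}

\begin{proof}
Say $f_4$ has the smallest norm. View each $f_i$ as a function on $\F_P$.
Since $P>2N$, the cubes in $\F_P$ with vertices in $[1,N]$ are exactly the
integer ones, so the norms are unaltered. Since $P>2L_\infty^2$, the forms
remain pairwise non-proportional over $\F_P$. We claim that
\begin{equation}\label{gvn}
\Big|\frac1{P^2}\sum_{\x\in\F_P^2}e\Big(\frac{\boldsymbol{\xi}\cdot\x}P\Big)
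\prod_{i=1}^4f_i(L_i(\x))\Big|^8\leq\frac{\U{f_4}^8}{P^4}\leq\beta^{24}
\end{equation}
for all $\boldsymbol{\xi}\in\F_P^2$. The character may be absorbed into
$f_1$ and $f_2$, since $L_1,L_2$ span the linear forms. For $i\leq3$ let
$\ma{v}_i$ span the kernel of $L_i$. Replace $\x$ by
$\x+t_1\ma{v}_1+t_2\ma{v}_2+t_3\ma{v}_3$ and average over
$\ma{t}\in\F_P^3$. The factor $f_i$ does not depend on $t_i$, so three
applications of Cauchy's inequality, doubling $t_1,t_2,t_3$ in turn,
remove $f_1,f_2,f_3$. As $L_4(\ma{v}_i)\neq0$, what remains is the
average of $f_4$ over all cubes. This proves \eqref{gvn}.

Now tile the plane by half-open squares of side $\beta P$. There are
$O(1/\beta)$ squares meeting the boundary of $\KK$, and together they
contribute $O(\beta P^2)$. At most $\beta^{-2}$ squares lie inside $\KK$.
In one of these, the points of a given class modulo $4$ form a product of
two arithmetic progressions. The indicator function of this product on
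$\F_P^2$ is a combination of characters whose coefficients have
$\ell^1$-norm $O((\log P)^2)$. By \eqref{gvn} the square contributes
$O(\beta^3P^2(\log P)^2)$, and the lemma follows.
\end{proof}

We come to the key step. For a finitely supported function $f:\Z\to\R$,
write
\begin{equation}\label{defA}
A(h,\theta):=\sum_{n\in\Z}f(n)f(n+h)e(n\theta).
\end{equation}

\begin{lem}\label{l:pos}
For every $\Theta>0$ we have
$$
\U{f}^8\leq\frac1\Theta\int_{-\Theta}^{\Theta}\sum_{h\in\Z}|A(h,\theta)|^4\d\theta .
$$
\end{lem}

\begin{proof}
The integrand is the trigonometric polynomial $G(\theta)=\sum_mG_me(m\theta)$,
where
$$
G_m=\sum_{h}\ \sum_{n_1+n_2-n_3-n_4=m}\ \prod_{i=1}^4f(n_i)f(n_i+h).
$$
In particular $G_0=\U{f}^8$. The points in this sum are parametrised
bijectively by $(a,b,s,t)\in\Z^4$, through
$$
(n_1,n_2,n_3,n_4,h)=(a,\ s-b,\ a+t,\ s-b-t-m,\ b-a).
$$
Then the numbers $n_i+h$ are $b$, $s-a$, $b+t$ and $s-a-t-m$. The
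variables $a$ and $b$ separate, and we find that
$$
G_m=\sum_{s,t}\Big(\sum_af(a)f(s-a)f(a+t)f(s-a-t-m)\Big)^2\geq0 .
$$
Since $G\geq0$ as well, it follows that
$$
\frac1\Theta\int_{-\Theta}^\Theta G(\theta)\d\theta
\geq\frac1\Theta\int_{-\Theta}^\Theta\Big(1-\frac{|\theta|}\Theta\Big)G(\theta)\d\theta
=G_0+\sum_{m\neq0}G_m\Big(\frac{\sin\pi m\Theta}{\pi m\Theta}\Big)^2\geq G_0,
$$
as required.
\end{proof}

\section{Proof of Theorem \ref{t:norm}}\label{s:t1}

We first consider a dyadic range of divisors. Fix a smooth function
$w:\R\to[0,1]$ which is supported in $[-2,2]$ and equals $1$ on $[0,1]$.
Let $1\leq Q\leq\sqrt N$, let $I\subseteq(Q,2Q]$ be an interval, and put
$$
f(n):=w\Big(\frac nN\Big)\sum_{\substack{k\in I\\ k\mid n}}\chi(k),\qquad
F(\alpha):=\sum_{n\in\Z}f(n)e(n\alpha).
$$
Note that $f(n)\ll N^\ve$ for all $n$, since $|f(0)|\leq1$. We define
$A(h,\theta)$ by \eqref{defA}. To apply Lemma \ref{l:pos} we need a mean
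square estimate and a pointwise one.

\begin{lem}\label{l:farey}
If $\Theta\geq Q^{-2}$, then
$$
\frac1\Theta\int_{-\Theta}^\Theta\sum_{h\in\Z}|A(h,\theta)|^2\d\theta\ll N^{2+\ve}.
$$
\end{lem}

\begin{proof}
Poisson summation over the multiples of each $k$ gives
$$
F(\alpha)=N\sum_{k\in I}\frac{\chi(k)}k\sum_{a\in\Z}
\widehat w\Big(N\Big(\frac ak-\alpha\Big)\Big)
=N\sum_\gamma\lambda(\gamma)\widehat w(N(\gamma-\alpha)).
$$
Here $\gamma$ runs over the rationals whose reduced denominator $q$ is at
most $2Q$, and $\lambda(\gamma)=\sum_{k\in I,\,q\mid k}\chi(k)/k$. The
non-zero terms of this sum alternate in sign and decrease in size, so
$|\lambda(\gamma)|\leq1/Q$.

Distinct $\gamma$ are at least $1/(4Q^2)\geq1/(4N)$ apart. Hence the decay
of $\widehat w$ gives $F(\alpha)\ll N/Q$. The spacing also shows that an
interval of length $2\Theta$ contains $O(Q^2\Theta)$ of the $\gamma$,
whence
$$
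\int_{-\Theta}^\Theta|F(\alpha+\theta)|\d\theta\leq
\frac1Q\int_\R|\widehat w(u)|\,
\#\Big\{\gamma:\Big|\gamma-\alpha-\frac uN\Big|\leq\Theta\Big\}\d u\ll Q\Theta .
$$
Together these bounds yield
$\int_{-\Theta}^\Theta|F(\alpha+\theta)|^2\d\theta\ll N\Theta$, uniformly
in $\alpha$. By Parseval's identity,
$$
\sum_h|A(h,\theta)|^2=\int_0^1|F(\alpha)|^2|F(\alpha+\theta)|^2\d\alpha,
\qquad \int_0^1|F(\alpha)|^2\d\alpha\ll N^{1+\ve}.
$$
The lemma follows on integrating over $\theta$ first.
\end{proof}

\begin{lem}\label{l:shift}
Let $T\geq1$. If $h\neq0$ and $|\theta|\leq T/Q^2$, then
$$
A(h,\theta)\ll N^{1+\ve}TQ^{-1/4}.
$$
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{incomplete}
\sum_{\substack{a\in J\\ \gcd(a,b)=1}}\chi(a)e\Big(\frac{l\bar a}b\Big)\ll b^{3/4+\ve}
\end{equation}
for any odd $b\in\N$, any $l\in\Z$ and any bounded interval $J$. The sum
equals
$$
\frac1b\sum_{m\bmod b}\mathrm{Kl}(m,l;b)\sum_{a\in J}\chi(a)e\Big(-\frac{ma}b\Big).
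$$
Now $\chi(a)$ is a linear combination of $e(a/4)$ and $e(-a/4)$. For
either sign, write $\pm1/4-m/b\equiv u/(4b)\bmod1$ with $|u|\leq2b$. Then
$u$ is odd, it determines $m$, and $\gcd(u,b)=\gcd(m,b)$. The geometric
sum over $a$ is $O(b/|u|)$. By \eqref{kloos} the total is
$\ll b^{3/4+\ve}\sum_{1\leq u\leq2b}\gcd(u,b)/u$, which gives
\eqref{incomplete}.

Turning to $A(h,\theta)$, we may assume that $|h|\leq4N$. Put
$W(u)=w(u)w(u+h/N)$, so that $\widehat W(\xi)$ and $\widehat W'(\xi)$ are
$O((1+|\xi|)^{-3})$, uniformly in $h$. Write the divisors of $n$ and
$n+h$ as $ga$ and $gb$, where $g,a,b$ are odd and $\gcd(a,b)=1$. The
conditions $ga\mid n$ and $gb\mid n+h$ hold if and only if $g\mid h$ and
$n\equiv-ha\bar a\bmod gab$, where $a\bar a\equiv1\bmod b$. Poisson
summation in $n$ therefore gives
$$
A(h,\theta)=N\sum_{\substack{g\mid h\\ 2\nmid g}}\ \sum_{b:\,gb\in I}\frac{\chi(b)}{gb}
\sum_{l\in\Z}\ \sum_{\substack{a:\,ga\in I\\ \gcd(a,b)=1}}
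\chi(a)e\Big(-\frac{l(h/g)\bar a}b\Big)\phi_l(a),
$$
where
$$
\phi_l(a):=\frac1a\widehat W\Big(N\Big(\frac l{gab}-\theta\Big)\Big).
$$
The argument of $\widehat W$ is monotonic in $a$. Hence the supremum and
the total variation of $\phi_l$ on $[Q/g,2Q/g]$ are both $O(g/Q)$. If
$|l|>8T$ they are $O(g/(Ql^2))$, because $gab\leq4Q^2$ then forces the
argument to have modulus at least $N|l|/(8Q^2)\geq|l|/8$. Partial
summation and \eqref{incomplete} now yield
$$
A(h,\theta)\ll N\sum_{g\mid h}\ \sum_{b\leq2Q/g}\frac1{gb}\cdot\frac{Tg}Q\cdot b^{3/4+\ve}
\ll\tau(|h|)NTQ^{-1/4+\ve}.
$$
This suffices, since $0<|h|\leq4N$.
\end{proof}

We apply Lemma \ref{l:pos} with $\Theta=T/Q^2$ and $T=Q^{1/6}$, so that
$T/N\leq\Theta\leq1$. The trivial bound $A(0,\theta)\ll N^{1+\ve}$ and
Parseval's identity show that the term $h=0$ contributes
$$
\ll\frac{N^{2+\ve}}\Theta\sum_nf(n)^4\ll\frac{N^{4+\ve}}T .
$$
For $h\neq0$ we bound two of the four factors $|A(h,\theta)|$ by
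Lemma~\ref{l:shift} and the other two by Lemma~\ref{l:farey}. These terms
contribute $O(N^{4+\ve}T^2Q^{-1/2})$. Altogether
$\U{f}^8\ll N^{4+\ve}Q^{-1/6}$, which is to say that
\begin{equation}\label{dyadic}
\U{f}\ll N^{1/2+\ve}Q^{-1/48}.
\end{equation}

It remains to assemble $r-r_K$ from such pieces. The values $r(n)$ and
$r_K(n)$ depend only on the odd part of $n$, and vanish when this is
$3\bmod4$. We split according to the $O(\log2N)$ values of $\nu_2(n)$ and
use (a) and (b). It is then enough to prove the bound of
Theorem~\ref{t:norm} for the restriction $\psi$ of $r-r_K$ to the
integers $n\in[1,N]$ with $n\equiv1\bmod4$.

Let $B=\lfloor K^{1/72}\rfloor$ and $Y=\sqrt N/B$, noting that $Y\geq K$.
Divide $(Y^2,N]$ into the intervals
$$
J_Z=(Z^2,(Z+Y)^2],\qquad Z=Y,2Y,\ldots,(B-1)Y .
$$
Let $n\in J_Z$ with $n\equiv1\bmod4$. In any factorisation $n=kl$ we have
$\chi(k)=\chi(l)$, and at most one of $k,l$ is $\leq Z$. Hence
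\begin{equation}\label{hyp}
\psi(n)=8\sum_{\substack{k\mid n\\ K<k\leq Z}}\chi(k),
\end{equation}
unless $n$ has a factorisation with $k,l>Z$. In that event
$k,l\leq(Z+Y)^2/Z\leq Z+3Y$, so each $J_Z$ contains $O(Y^2)$ exceptional
integers. Together with the integers $n\leq Y^2$, there are
$O(BY^2)=O(N/B)$ exceptions in all.

We split the range of $k$ in \eqref{hyp} dyadically. This expresses
$\psi$ as a sum of $O(B\log2N)$ functions $8f$ with $K\leq Q\leq\sqrt N$,
each restricted to an interval $J_Z$ and to the class $1\bmod4$, plus a
function of size $O(N^\ve)$ supported on the exceptions. By
\eqref{dyadic}, (b) and (c) we conclude that
$$
\U{\psi}\ll N^{1/2+\ve}\big(BK^{-1/48}+B^{-1/2}\big)\ll N^{1/2+\ve}K^{-1/144}.
$$
This proves Theorem \ref{t:norm}.

\section{Proof of Theorem \ref{t:main}}

Put $N=r'X\geq1$ and $R=r_\infty X$. Plainly $N\leq2L_\infty R$, and
solving for $\x$ in terms of $L_1(\x),L_2(\x)$ shows that
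$R\leq2L_\infty N$. We shall prove the two estimates
\begin{align}
S(X)-cX^2&\ll M^\ve RN^{1+\ve},\label{trivial}\\
S(X)-cX^2&\ll M^{11}N^{2-\kappa},\qquad\kappa=1/20000,\label{power}
\end{align}
and then interpolate between them.

The first is trivial. If $R<1$ then $X\RR$ contains no lattice point, by
(iii). Otherwise $L_1$ takes at most $N$ values on $\Z^2\cap X\RR$, each
at most $2R+1$ times, and so $S(X)\ll RN^{1+\ve}$. Similarly
$\meas(X\RR)\leq2RN$, whence $cX^2\ll M^\ve RN$ by Lemma \ref{l:series}.
This gives \eqref{trivial}.

For \eqref{power}, take $K=N^{1/24}$ and choose a prime $P$ with
$4L_\infty^2N<P\leq8L_\infty^2N$. Then $X\RR\subset(-P/2,P/2)^2$. Let
$S_K(X)$ be the sum obtained from $S(X)$ on replacing $r$ by $r_K$
throughout. Define
$$
f_i(n)=1_{[1,N]}(n)1_{D_i\mid n}\,r(n/d_i),
$$
and define $f_i^K$ in the same way with $r_K$ in place of $r$. All these
functions are $O(N^\ve)$. By Theorem \ref{t:norm}, (a) and (b), we have
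$$
\U{f_i-f_i^K}\ll N^{1/2+\ve}K^{-1/144}.
$$
We replace $f_i$ by $f_i^K$ for one index at a time. After dividing each
function by a suitable multiple of $N^\ve$, Lemma \ref{l:vn} applies to
each of the four differences, with $\KK=X\RR$ and $\beta=K^{-1/432}$. Thus
\begin{equation}\label{replace}
S(X)-S_K(X)\ll L_\infty^5N^{2+\ve}K^{-1/432}.
\end{equation}

Opening up the definition of $r_K$, we have
$$
S_K(X)=8^4\sum_{k_1,\ldots,k_4\leq K}\chi(k_1k_2k_3k_4)\,\mathcal{N}(\bk),
$$
where $\mathcal{N}(\bk)$ counts the $\x\in\sfg_{\ma{D}}\cap X\RR$ such
that $\x\in\Omega$ and $d_ik_i\mid L_i(\x)$ for all $i$. The moduli are
now so small that the crudest count will do. Let the $k_i$ be odd, and
put $m=Dk_1k_2k_3k_4\leq DK^4$. The divisibility conditions define
$m^2/\rho(\bk)$ classes modulo the odd number $m$. Let $q$ be the power
of $2$ with $4K^5\leq q<8K^5$. By \eqref{two}, the set $\Omega$ lies
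between two unions of $q^2\mu(\Omega)+O(L_\infty q)$ classes modulo $q$.
By convexity, each class modulo $mq$ has $\meas(X\RR)/(mq)^2+O(P)$ points
in $X\RR$. Hence
$$
\mathcal{N}(\bk)=\frac{\mu(\Omega)\meas(X\RR)}{\rho(\bk)}
+O\Big(\frac{L_\infty P^2}{K^5}+D^2K^{18}P\Big).
$$
Since $K^{23}\leq P$, the error terms sum to $O(M^2P^2/K)$. We now apply
Lemma~\ref{l:series} and note that
$8^4(\pi/4)^4\mu(\Omega)=\pi^4\delta(\UU)$. This gives
$$
S_K(X)=cX^2+O(M^7P^2K^{-1/8})=cX^2+O(M^{11}N^2K^{-1/8}).
$$
Together with \eqref{replace}, this establishes \eqref{power}, because
$24\cdot432<20000$.

Finally, let $\ve\in(0,1]$ be as in the theorem and put $t=\ve/24$. Since
$N\leq2L_\infty R$, the bound in \eqref{power} is $O(M^{12}RN^{1-\kappa})$.
We use \eqref{trivial} with $t\kappa/2$ in place of $\ve$, and take the
geometric mean of the two bounds with weights $t$ and $1-t$. This yields
$$
S(X)-cX^2\ll M^{12t+t\kappa/2}RN^{1-t\kappa/2}\leq M^\ve RN^{1-\ve/10^6}.
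$$
As $RN=r_\infty r'X^2$, Theorem \ref{t:main} is proved.

To deduce the Corollary, observe that if $x_1\equiv3\bmod4$ then the odd
part of $L_1(\x)/d_1$ is $3\bmod4$, and the corresponding term of $S_j(X)$
vanishes. Thus $S_j(X)$ is the sum $S(X)$ with $\UU=\UU_j$. Moreover
$r'X\geq X^\ve>1$, so that $(r'X)^{-\ve/10^6}\ll_{A,\ve}(\log X)^{-A}$.
The Corollary therefore follows from Theorem \ref{t:main}.

\end{document}
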